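\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.6cm]{geometry}

{\theoremstyle{definition}\newtheorem{remark}{Remark}
\newtheorem{question}[remark]{Question}}
\newtheorem{proposition}[remark]{Proposition}
\newtheorem{lemma}[remark]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cH}{\mathcal{H}}
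\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Vh}{\widehat{V}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\begin{center}
{\LARGE\bf Fullness of crossed products\vspace{0.5ex}\\ by abelian and by connected locally compact groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine when a crossed product $M \rtimes G$ is a full factor, for every action of a locally compact abelian group on a von Neumann algebra and for every outer action of a connected locally compact group on a full factor. The necessary and sufficient condition is the absence of nontrivial centralizing sequences of monomials $a_n u_{g_n}$. We deduce that the free group factor has an outer flow whose crossed product is full, although its image in the outer automorphism group is a dense line in a torus. So Jones' characterization of full crossed products by $\Z$ is false for $\R$. For factors that are not full, we prove that the fullness criterion proposed by Marrakchi and Vaes holds for all abelian groups, and that it fails both for the group of Euclidean motions of the plane and for a countable group. This answers their two questions on fullness.
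\end{abstract}

\section{Introduction and main results}

Throughout, von Neumann algebras have separable predual, acting groups are locally compact and second countable, and actions are strongly continuous. A bounded sequence $x_n$ in a von Neumann algebra $N$ is \emph{centralizing} if $\|x_n \om - \om x_n\| \to 0$ for all $\om \in N_*$. It is \emph{trivial} if $x_n - t_n 1 \to 0$ $*$-strongly for some scalars $t_n$. By \cite{Con74}, $N$ is a \emph{full} factor if and only if all centralizing sequences are trivial, and it suffices to check this for unitaries $x_n$, for which centralizing means that $\Ad x_n \to \id$ in $\Aut N$. The group $\Out N$ is then Polish.

The problem of deciding when a crossed product $M \rtimes_\al G$ is full goes back to Jones \cite{Jon81}. For an outer action of a discrete group on a full II$_1$ factor, he showed that $M \rtimes G$ is full as soon as $G$ has closed image in $\Out M$. He also showed that this condition is necessary when $G = \Z$. The sufficiency was extended to factors of any type in \cite{Mar16,HMV16}. In \cite{Mar18}, the problem was completely solved for discrete amenable groups: the crossed product by an outer action is full exactly when $M$ is full and the image of $G$ is closed.

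For nondiscrete groups, the sufficiency of Jones' condition was established by Marrakchi and Vaes \cite{MV22}, after the compact case had been treated in \cite{BMO19}. They observed that the discrete picture cannot carry over unchanged, because a compact abelian group can act on a nonfull factor with a full crossed product. They left the following two questions open.

\begin{enumerate}[label=(Q\arabic*)]
\item\label{Q1} \cite[Question 11]{MV22}. Let $G \actson^\al M$ be an action on a factor such that $G \to \Aut M / \overline{\Inn M}$ is injective with closed image. Suppose that the only centralizing sequences $x_n \in M$ with $\al_g(x_n) - x_n \to 0$ $*$-strongly for all $g \in G$ are the trivial ones. Must $M \rtimes G$ be a full factor?
\item\label{Q2} \cite[Question 15]{MV22}. Let $G \actson^\al M$ be an outer action of an amenable group on a full factor, with $M \rtimes G$ full. Must $G$ have closed image in $\Out M$?
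\end{enumerate}

Question \ref{Q1} was open even for countable groups acting on II$_1$ factors. For $M$ of type II, Morando \cite{Mor24} has since proven that its hypotheses force $M' \cap M \rtimes G = \C 1$, so that $M \rtimes G$ is at least a factor.

We answer both questions. Our main result is an exact criterion for fullness. It shows that Jones' condition has to be made equivariant: the unitaries that bring $\al_{g_n}$ close to the identity should be asymptotically invariant.

\begin{letterthm}\label{thm.main}
Let $G \actson^\al M$ be an action. Assume that one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item\label{case.ab} The group $G$ is abelian and $M$ is an arbitrary von Neumann algebra.
\item\label{case.conn} The group $G$ is connected, $M$ is a full factor and $\al$ is outer.
\end{enumerate}
Then the following two properties are equivalent.
\begin{enumerate}[label=(\alph*)]
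\item\label{st.a} The crossed product $M \rtimes G$ is a full factor.
\item\label{st.b} Whenever $a_n \in \cU(M)$ and $g_n \in G$ satisfy
\begin{equation}\label{eq.main}
\Ad a_n \circ \al_{g_n} \to \id \;\;\text{in $\Aut M$}\quad\text{and}\quad a_n \al_h(a_n^*) \to 1 \;\;\text{strongly for every $h \in G$,}
\end{equation}
we have that $g_n \to e$ and that the sequence $a_n$ is trivial.
\end{enumerate}
\end{letterthm}

There is no restriction on the type of $M$, and $G$ need not be amenable in \ref{case.conn}. Since no fullness is assumed in \ref{case.ab}, we get the following consequences.

\begin{lettercor}\label{cor.abelian}
Let $G$ be abelian.
\begin{enumerate}
\item Question \ref{Q1} has a positive answer for all actions of $G$.
\item If $G \actson^\be N$ is any action on a factor that is not full, there exist a nontrivial centralizing sequence $x_n \in N$ and characters $\chi_n \in \widehat{G}$ such that $\be_g(x_n) - \chi_n(g) x_n \to 0$ $*$-strongly for every $g \in G$.
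\end{enumerate}
\end{lettercor}

By \cite[Example 14]{MV22}, the characters in point 2 cannot always be taken trivial.

When $M$ is full, the first condition in \eqref{eq.main} forces $h \mapsto a_n \al_h(a_n^*)$ to be asymptotically a character of $G$. For $G = \Z$, the compactness of the dual group makes this harmless. For $G = \R$, the characters can escape to infinity, and this leads to a negative answer to \ref{Q2}.

\begin{letterthm}\label{thm.flow}
Let $\xi \in \R^2$ have rationally independent coordinates and let $B$ be a $2 \times 2$ integer matrix. There is an outer action $\R \actson^\al M$ on the free group factor $M = L(\F_\infty)$ with the following properties.
\begin{enumerate}
\item The homomorphism $\R \to \Out M$ is the composition of $t \mapsto t \xi + \Z^2$ and a continuous embedding $\R^2/\Z^2 \to \Out M$. In particular, its image is not closed.
\item The crossed product $M \rtimes_\al \R$ is a full factor if and only if $\langle \xi, B \xi \rangle \neq 0$.
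\end{enumerate}
\end{letterthm}

So the fullness of $M \rtimes \R$ is not determined by the topology that $\Out M$ induces on $\R$, in contrast with the case of modular flows \cite{Mar16}. Tori in $\Out M$ that do not lift to $\Aut M$, and integral quadratic relations such as $\langle \xi, B \xi \rangle = 0$, also appear in Marrakchi's study of almost periodic outer modular flows \cite{Mar25}.

Finally, \ref{Q1} has a negative answer in general, both for connected and for discrete groups.

\begin{letterthm}\label{thm.counter}
Let $G$ be either the Euclidean motion group $\C \rtimes \T$, or the countable group $\bigl(\bigoplus_p (\Z/p\Z)^4\bigr) \rtimes \Sp(4,\Z)$, where $p$ runs through the prime numbers. There is an action of $G$ on a II$_1$ factor $M$ that satisfies the hypotheses of \ref{Q1} and for which $M \rtimes G$ is not full.
\end{letterthm}

The same construction shows that Jones' uniform spectral gap lemma has no analogue for general II$_1$ factors, which settles a problem raised in \cite{MV22,Mor24}. See Remark \ref{rem.bimodule}.

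\section{Proof of Theorem \ref{thm.main} and Corollary \ref{cor.abelian}}

We build a full factor $\cM$ that encodes both $M$ and the action, and then let a second copy of $G$ act on $\cM$. The first half of this construction is the diagonal crossed product of \cite[Proposition 12]{MV22}. The point of the second half is that property \ref{st.b} becomes precisely Jones' condition for the new action.

We write $\lambda$ and $\rho$ for the left and right regular representations of $G$, and $U_g$ for the canonical implementation of $\al_g$ on $L^2(M)$. We realize $M \rtimes G$ inside $M \ovt B(L^2(G))$, with $a \in M$ acting as the function $h \mapsto \al_{h^{-1}}(a)$ and with $u_g = 1 \ot \lambda_g$. Its commutant contains $JMJ \ot 1$ and the unitaries $U_g \ot \rho_g$.

Suppose that $G$ acts on $A_1 \subset B(H)$ and on $A_2$, and that the first action is implemented by a representation $W$ on $H$. View $W$ as a unitary in $B(H) \ovt 1 \ovt L^\infty(G)$. Then $\Ad W$ restricts to an embedding
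\begin{equation}\label{eq.embed}
(A_1 \ovt A_2) \rtimes G \to B(H) \ovt (A_2 \rtimes G) \;\; , \quad a_1 \ot a_2 \mapsto a_1 \ot a_2 \;\; , \quad u_g \mapsto W_g \ot u_g \; .
\end{equation}

We freely use the following properties of the topology of $\Aut N$. If automorphisms $\Theta_n$ are implemented, in some faithful normal representation, by unitaries that tend to $1$ strongly, then $\Theta_n \to \id$. Conversely, if $\Theta_n \to \id$, the canonical implementations tend to $1$. In that case, $\Theta_n(x_n) \to x$ $*$-strongly for every bounded sequence with $x_n \to x$ $*$-strongly, and the restrictions of $\Theta_n$ to a globally invariant von Neumann subalgebra also tend to the identity.

We need four known results. We denote by $\pi$ the quotient map onto the outer automorphism group.

\begin{enumerate}[label=(R\arabic*)]
\item\label{R.jones} \cite[Lemma 4]{Jon81}. Let $P$ be a full II$_1$ factor and $\cV$ a neighborhood of the identity in $\Out P$. There are a finite set $F \subset P$ and $\eps > 0$ such that $\eps \|\eta\|^2 \leq \sum_{b \in F} \|\Theta(b) \eta - \eta b\|^2$ for all $\eta \in L^2(P)$ and all $\Theta \in \Aut P$ with $\pi(\Theta) \notin \cV$. The same inequality then holds for $\eta \in H \ot L^2(P)$, with $H$ any Hilbert space.

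\item\label{R.gap} \cite[Theorem A]{MV22}. Let $G \actson P$ be an outer action on a full factor, with closed image in $\Out P$. Then $P \rtimes G$ is a full factor. Moreover, if $H$ is a separable Hilbert space and $x_n \in B(H) \ovt (P \rtimes G)$ is a bounded sequence with $[x_n, 1 \ot b] \to 0$ $*$-strongly for all $b \in P$, then $x_n - d_n \ot 1 \to 0$ $*$-strongly for a bounded sequence $d_n \in B(H)$.

\item\label{R.weak} \cite[Lemmas 1 and 2, and the proof of Theorem A.1]{MV22}. Let $G \actson^\al M$ be an outer action on a full factor. The relative commutant of $M \subset M \rtimes G$ inside $M \ovt B(L^2(G))$ is $1 \ot L^\infty(G)$. For a Borel set $E \subset G$, consider the $M$-$M$-subbimodule $\cH(E) = L^2(M) \ot L^2(E)$ of $L^2(M) \ot L^2(G)$. If $K \subset G$ is compact of positive measure and $\pi(\al(K))$ does not meet the closure of $\pi(\al(E))$, then $\cH(K)$ is not weakly contained in $\cH(E)$.

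\item\label{R.bog} \cite[Proposition 4]{MV22}. Let $H_\R$ be a separable real Hilbert space of dimension at least $2$. The free Gaussian algebra $P = \Gamma(H_\R)''$ is a full II$_1$ factor, and the free Bogoljubov action identifies $\cO(H_\R)$, as a topological group, with a closed subgroup of $\Out P$.
\end{enumerate}

We call a sequence $g_n \in G$ \emph{asymptotically central} if $g_n h g_n^{-1} \to h$ and $g_n^{-1} h g_n \to h$, uniformly for $h$ in compact subsets of $G$.

\begin{lemma}\label{lem.group}
Let $g_n$ be a sequence in $G$.
\begin{enumerate}
\item If $g_n$ is asymptotically central, then $\lambda_{g_n} \rho_{g_n} \to 1$ strongly.
\item If $\lambda_{h_n} \rho_{g_n} \to 1$ strongly for some $h_n \in G$, then $g_n$ is asymptotically central.
\item Assume that $G$ is connected and that $\phi$ is a continuous injective homomorphism from $G$ to a Hausdorff topological group. If $\phi(g_n) \to e$, then $g_n$ is asymptotically central.
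\end{enumerate}
\end{lemma}

\begin{proof}
1.\ Take a nonzero $f \in C_c(G)$ and put $f_n(h) = f(g_n^{-1} h g_n)$. The functions $f_n$ are uniformly bounded, are supported in one compact set and tend to $f$ pointwise. So $\|f_n - f\|_2 \to 0$. Since $\lambda_{g_n} \rho_{g_n} f$ is the positive multiple of $f_n$ with norm $\|f\|_2$, it also tends to $f$.

2.\ Put $T_n = \lambda_{h_n} \rho_{g_n}$. If $k_n \to k$ in $G$, then $\rho_{g_n k_n g_n^{-1}} = T_n \rho_{k_n} T_n^* \to \rho_k$ strongly. As $\rho$ is a homeomorphism onto its image, $g_n k_n g_n^{-1} \to k$. The same holds along every subsequence, and with $T_n^*$ in place of $T_n$. This gives the required uniform convergence.

3.\ As a topological space, $G$ is the product of a compact connected group and a Euclidean space (see \cite[Section 4.13]{MZ55}). So it suffices to consider a compact connected set $C \subset G$ with $e \in C$. Let $\cU$ be a relatively compact open neighborhood of $e$ and put $c_n(h) = g_n h g_n^{-1} h^{-1}$. The compact set $\phi(\partial \cU)$ does not contain $e$, while $\phi(c_n(h)) \to e$ uniformly in $h \in C$. So for $n$ large, the connected set $c_n(C)$ avoids $\partial \cU$. Since it contains $e$, it lies in $\cU$. The same argument applies to $g_n^{-1}$.
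\end{proof}

\begin{lemma}\label{lem.monomial}
Let $G \actson^\al M$ be any action on a von Neumann algebra. If $a_n \in \cU(M)$ and $g_n \in G$ satisfy \eqref{eq.main} and if $g_n$ is asymptotically central, then $a_n u_{g_n}$ is a centralizing sequence in $M \rtimes G$. If this sequence is trivial, then $g_n \to e$ and $a_n$ is trivial.
\end{lemma}

\begin{proof}
Multiply $a_n u_{g_n}$ by the unitary $J a_n J U_{g_n} \ot \rho_{g_n}$, which belongs to the commutant. We find that $\Ad(a_n u_{g_n})$ is implemented by
$$C_n \, \bigl(a_n J a_n J \, U_{g_n} \ot \lambda_{g_n} \rho_{g_n}\bigr) \; ,$$
where $C_n \in M \ovt L^\infty(G)$ is the function $h \mapsto \al_{h^{-1}}(a_n) a_n^*$. By \eqref{eq.main} and dominated convergence, $C_n \to 1$ strongly. The unitary $a_n J a_n J U_{g_n}$ is the canonical implementation of $\Ad a_n \circ \al_{g_n}$, and thus tends to $1$. By Lemma \ref{lem.group}, so does $\lambda_{g_n} \rho_{g_n}$. Hence, $\Ad(a_n u_{g_n}) \to \id$.

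Assume that $t_n a_n u_{g_n} \to 1$ with $t_n \in \T$. If $\cU$ is a neighborhood of $e$, this unitary maps $L^2(M) \ot L^2(\cU)$ onto $L^2(M) \ot L^2(g_n \cU)$. So $g_n \cU$ meets $\cU$ for $n$ large. It follows that $g_n \to e$, and then that $t_n a_n \to 1$.
\end{proof}

The next lemma is only needed in case \ref{case.conn}. The first half of its proof is step A in the proof of \cite[Theorem A]{MV22}, which we repeat because our image is not closed.

\begin{lemma}\label{lem.local}
Let $G \actson^\al M$ be an outer action on a full factor and let $\cT$ be the topology on $G$ induced by $\Out M$. Let $W$ be a unitary representation of $G$ on a separable Hilbert space $H$ that is strongly continuous for $\cT$, viewed as a unitary in $B(H) \ovt 1 \ovt L^\infty(G)$. Then $[W, 1 \ot x_n] \to 0$ strongly for every centralizing sequence of unitaries $x_n \in M \rtimes G$.
\end{lemma}

\begin{proof}
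Let $\cU \subset G$ be $\cT$-open, with complement $E$. We claim that $Y_n = 1_E \, x_n \, 1_\cU$ tends to $0$ strongly. Otherwise, we may assume that $Y_n^* Y_n \to S \neq 0$ weakly. Denote by $\Pi$ the representation of $M \ot_{\max} M^{\mathrm{op}}$ on $\cH(G)$. Since $[Y_n, \Pi(T)] \to 0$ strongly for all $T$, the operator $S$ commutes with the range of $\Pi$. By \ref{R.weak}, $S$ is a function in $L^\infty(\cU)$. Take $c > 0$ and a compact set $K \subset \cU$ of positive measure on which $S \geq c$. For $\zeta \in \cH(K)$,
$$c \, \|\Pi(T) \zeta\|^2 \leq \lim_n \|Y_n \Pi(T) \zeta\|^2 = \lim_n \|\Pi(T) Y_n \zeta\|^2 \leq \|\Pi(T)|_{\cH(E)}\|^2 \, \|\zeta\|^2 \; .$$
So $\cH(K)$ is weakly contained in $\cH(E)$. This contradicts \ref{R.weak} and proves the claim.

Fix unit vectors $\eta \in H$ and $\zeta \in \cH(G)$, and fix $\eps > 0$. By inner regularity, there are disjoint compact sets $K_1,\ldots,K_m \subset G$ and vectors $\eta_j \in H$ such that $\|W_g \eta - \eta_j\| < \eps$ for $g \in K_j$, and such that the vectors $\zeta_j = 1_{K_j} \zeta$ satisfy $\|\zeta - \sum_j \zeta_j\| < \eps$. Since $\cT$ is Hausdorff, we can enlarge the $K_j$ to disjoint $\cT$-open sets $\cU_j$ on which we still have $\|W_g \eta - \eta_j\| < \eps$. Put $\zeta_{j,n} = 1_{\cU_j} x_n \zeta_j$. By disjointness,
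$$\Bigl\|\sum_j \bigl(W(\eta \ot \zeta_j) - \eta_j \ot \zeta_j\bigr)\Bigr\| \leq \eps \quad\text{and}\quad \Bigl\|\sum_j \bigl(W(\eta \ot \zeta_{j,n}) - \eta_j \ot \zeta_{j,n}\bigr)\Bigr\| \leq \eps \; .$$
By the claim, $\|x_n \zeta_j - \zeta_{j,n}\| \to 0$. Therefore, $\limsup_n \|[W, 1 \ot x_n](\eta \ot \zeta)\| \leq 4 \eps$.
\end{proof}

We now come to the main construction, which makes sense for any action $G \actson^\al M$. Put $P = \Gamma(L^2_\R(G) \ot \R^2)''$ and let $G \times G \actson^\si P$ be the free Bogoljubov action given by $(h,k) \mapsto \lambda_h \rho_k \ot 1$. By \ref{R.bog}, the action $\be_h = \si_{(h,e)}$ is outer and has closed image in $\Out P$. Define
$$\cM = (M \ovt P) \rtimes_{\al \ot \be} G \; .$$
Since $\si_{(e,k)}$ commutes with $\be$, there is an action $G \actson^\theta \cM$ such that $\theta_k$ equals $\si_{(e,k)}$ on $P$ and fixes both the elements of $M$ and the unitaries $u_h$.

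\begin{proposition}\label{prop.key}
Let $z_n \in \cU(\cM)$ and $g_n \in G$ be such that $\Theta_n = \Ad z_n \circ \theta_{g_n}$ tends to the identity in $\Aut \cM$. There exist $a_n \in \cU(M)$ such that \eqref{eq.main} holds and $a_n u_{g_n} z_n^* \to 1$ strongly.
\end{proposition}

\begin{proof}
Write $H = L^2(M)$, so that $\cM$ acts on $H \ot L^2(P) \ot L^2(G)$.

\smallskip
{\bf Step A.} The sequence $g_n$ is asymptotically central.

Let $\cV$ be a neighborhood of the identity in $\Out P$ and take $F$ and $\eps$ as in \ref{R.jones}. The right action of $P$ on $L^2(P)$ commutes with $\cM$. Choose a unit vector $\zeta = \xi \ot 1 \ot f$, with $f$ supported so close to $e$ that $\sum_{b \in F} \|b \zeta - \zeta b\|^2 < \eps$. Put $\eta_n = z_n^* \zeta$. Then,
$$\theta_{g_n}(b) \eta_n - \eta_n b = z_n^* \bigl(\Theta_n(b) \zeta - \zeta b\bigr) \; .$$
Viewing $\eta_n$ as a function on $G$, we get for all large $n$ that
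$$\int_G \; \sum_{b \in F} \|\si_{(h^{-1},g_n)}(b) \, \eta_n(h) - \eta_n(h) \, b\|^2 \; dh < \eps \int_G \|\eta_n(h)\|^2 \; dh \; .$$
By \ref{R.jones}, for all large $n$ there is an $h \in G$ with $\pi(\si_{(h,g_n)}) \in \cV$. Letting $\cV$ run through a countable neighborhood basis, we find $h_n \in G$ with $\pi(\si_{(h_n,g_n)}) \to \id$. By \ref{R.bog}, $\lambda_{h_n} \rho_{g_n} \to 1$. Step A now follows from Lemma \ref{lem.group}.

\smallskip
{\bf Step B.} The unitaries $y_n = u_{g_n} z_n^*$ satisfy $[x,y_n] \to 0$ strongly whenever $x \in P$ or $x = u_h$.

The automorphism $\kappa_n = \Ad u_{g_n} \circ \theta_{g_n}$ equals $\al_{g_n}$ on $M$, equals $\si_{(g_n,g_n)}$ on $P$ and sends $u_h$ to $u_{g_n h g_n^{-1}}$. By step A and Lemma \ref{lem.group},
\begin{equation}\label{eq.kappa}
\kappa_n^{-1}(x) \to x \quad\text{$*$-strongly, whenever $x \in P$ or $x = u_h$.}
\end{equation}
Since $\Theta_n = \Ad y_n^* \circ \kappa_n$, we get that $y_n^* x y_n = \Theta_n(\kappa_n^{-1}(x)) \to x$. Multiplying on the left by $y_n$ proves step B. We do not claim $*$-strong convergence of the commutators.

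\smallskip
{\bf Step C.} There are $c_n \in M$ with $\|c_n\| \leq 1$ and $y_n - c_n \to 0$ strongly.

Let $\Psi = \Ad U : \cM \to B(H) \ovt (P \rtimes_\be G)$ be the embedding \eqref{eq.embed}. Denote by $e_{ij}$ the matrix units of $B(\ell^2(\N))$ and consider $e_{n0} \ot \Psi(y_n)$. Its commutator with any $b \in P$ tends to $0$ strongly by step B. The adjoint of this commutator also tends to $0$ strongly, simply because $e_{0n}$ does. So we may apply \ref{R.gap} to the Hilbert space $\ell^2(\N) \ot H$. Taking the $(n,0)$ matrix entries, we find a bounded sequence $f_n \in B(H)$ such that
\begin{equation}\label{eq.fn}
\Psi(y_n) - f_n \ot 1 \ot 1 \to 0 \quad\text{strongly.}
\end{equation}
Since $\Psi(u_h) = U_h \ot 1 \ot \lambda_h$, step B and \eqref{eq.fn} imply that $[U_h,f_n] \to 0$ strongly for every $h \in G$. By dominated convergence, $[U, f_n \ot 1 \ot 1] \to 0$ strongly. As $y_n = U^* \Psi(y_n) U$, it follows that $y_n - f_n \ot 1 \ot 1 \to 0$ strongly.

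Now $y_n$ belongs to $M \ovt P \ovt B(L^2(G))$. Slicing the last two legs with a vector state, we obtain contractions $c_n \in M$ with $c_n - f_n \to 0$ strongly. By \eqref{eq.fn}, $\Psi(y_n - c_n) \to 0$ strongly, and step C is proven.

\smallskip
{\bf End of the proof.} Fix a faithful normal state $\vphi$ on $\cM$. By step C, $\vphi(c_n^* y_n) \to 1$. By the Russo--Dye theorem, $c_n^*$ lies in the norm closed convex hull of $\cU(M)$. So we can choose $a_n \in \cU(M)$ with $\operatorname{Re} \vphi(a_n y_n) \to 1$. This means that the unitaries $a_n y_n = a_n u_{g_n} z_n^*$ tend to $1$ strongly. Therefore,
$$\Ad a_n \circ \kappa_n = \Ad(a_n y_n) \circ \Theta_n \to \id \quad\text{in $\Aut \cM$.}$$
Restricting to $M$ gives the first half of \eqref{eq.main}. By \eqref{eq.kappa}, also $a_n u_h a_n^* = (\Ad a_n \circ \kappa_n)(\kappa_n^{-1}(u_h)) \to u_h$, which is the second half.
\end{proof}

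\begin{proof}[{Proof of Theorem \ref{thm.main}}]
\ref{st.a} $\Rightarrow$ \ref{st.b}. If \eqref{eq.main} holds, then $g_n$ is asymptotically central. This is obvious in case \ref{case.ab}, and it follows from Lemma \ref{lem.group} with $\phi = \pi \circ \al$ in case \ref{case.conn}. We conclude by Lemma \ref{lem.monomial}.

\ref{st.b} $\Rightarrow$ \ref{st.a}. Suppose that $\Ad z_n \circ \theta_{g_n} \to \id$ in $\Aut \cM$. By Proposition \ref{prop.key} and \ref{st.b}, we get that $g_n \to e$ and that $z_n$ is trivial. Taking $g_n = e$, we see that $\cM$ is a full factor. We then see that $\pi \circ \theta : G \to \Out \cM$ is injective and is a homeomorphism onto its image. This image is locally compact, and thus closed. By \ref{R.gap}, $\cN = \cM \rtimes_\theta G$ is a full factor.

We have $\cN = (M \ovt P) \rtimes (G \times G)$, where $(h,k)$ acts by $\al_h \ot \si_{(h,k)}$. The group $G \times G$ is the semidirect product of $\{e\} \times G$, which acts trivially on $M$, and the diagonal subgroup. Hence,
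$$\cN \cong (Q \ovt M) \rtimes_{\gamma \ot \al} G \quad\text{with}\quad Q = P \rtimes (\{e\} \times G) \; ,$$
where $\gamma_g$ equals $\si_{(g,g)}$ on $P$ and sends $u_k$ to $u_{gkg^{-1}}$. In the representation of $Q$ on $H' = L^2(P) \ot L^2(G)$, the action $\gamma$ is implemented by $W_g = S_g \ot \lambda_g \rho_g$, where $S_g$ is the canonical implementation of $\si_{(g,g)}$.

In case \ref{case.ab}, we have $W_g = 1$ for all $g$. So $\cN \cong Q \ovt (M \rtimes G)$ and $M \rtimes G$ is a full factor.

In case \ref{case.conn}, write $N = M \rtimes G \subset \cN$ and take $x_n \in \cU(N)$ with $\Ad x_n \to \id$ in $\Aut N$. By Lemma \ref{lem.group}, the representation $W$ is continuous for the topology induced by $\Out M$. By Lemma \ref{lem.local}, $[W, 1 \ot x_n^*] \to 0$ strongly, and then also $[W^*, 1 \ot x_n^*] \to 0$ strongly. Let $\Phi = \Ad W : \cN \to B(H') \ovt N$ be the embedding \eqref{eq.embed}. The unitaries
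$$r_n = \Phi(x_n) (1 \ot x_n^*) = 1 + W (1 \ot x_n) \, [W^*, 1 \ot x_n^*]$$
tend to $1$ strongly. So $\Ad \Phi(x_n) = \Ad r_n \circ (\id \ot \Ad x_n)$ tends to the identity in $\Aut(B(H') \ovt N)$. Restricting to $\Phi(\cN)$, we find that $\Ad x_n \to \id$ in $\Aut \cN$. Since $\cN$ is a full factor, $x_n$ is trivial.
\end{proof}

\begin{proof}[{Proof of Corollary \ref{cor.abelian}}]
1.\ We check that the hypotheses of \ref{Q1} imply \ref{st.b}, for any group $G$. By the open mapping theorem, $G \to \Aut M / \overline{\Inn M}$ is a homeomorphism onto its image. So \eqref{eq.main} implies that $g_n \to e$, and then that $a_n^*$ is centralizing. The centralizing sequence $\al_h(a_n^*) - a_n^*$ tends to $0$ strongly, and thus $*$-strongly. By assumption, $a_n$ is trivial.

2.\ Put $M = N \rtimes_\be G$. By Takesaki duality, $M \rtimes \widehat{G} \cong N \ovt B(L^2(G))$, with the dual action corresponding to $\be \ot \Ad \rho$. This factor is not full. By Theorem \ref{thm.main} and Lemma \ref{lem.monomial}, it has a nontrivial centralizing sequence of monomials $z_n$. Each $z_n$ is an eigenvector for the dual action. Being centralizing, $z_n$ satisfies $z_n - x_n \ot 1 \to 0$ $*$-strongly for a bounded sequence $x_n \in N$ (see \cite[Lemma 3]{MV22}). The sequence $x_n$ has the required properties.
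\end{proof}

\section{Flows on the free group factor and proof of Theorem \ref{thm.flow}}

Put $P = \Gamma(L^2_\R(\R^2))''$ and let $\R^2 \actson^\be P$ be the free Bogoljubov action given by the translations. Define $M = P \rtimes_\be \Z^2$. The restriction of $\be$ to $\Z^2$ is the free Bernoulli action with base $L(\F_\infty)$. Since $L(\Z^2) \cong L(\Z)$ as tracial von Neumann algebras,
$$M \cong L(\F_\infty) * L(\Z^2) \cong L(\F_\infty) \; .$$
Combining $\be$ with the dual action, we define $\R^2 \actson^\si M$ by
$$\si_x(b) = \be_x(b) \quad\text{and}\quad \si_x(u_k) = \exp(2 \pi i \langle x, Bk \rangle) \, u_k \quad\text{for $b \in P$, $k \in \Z^2$.}$$
The flow of Theorem \ref{thm.flow} is $\al_t = \si_{t\xi}$.

\begin{proof}[{Proof of Theorem \ref{thm.flow}}]
1.\ Because $B$ has integer entries, $\si_k = \Ad u_k$ for all $k \in \Z^2$. Conversely, suppose that $\si_x = \Ad w$ and write $w = \sum_k w_k u_k$. Then $w_k \be_k(b) = \be_x(b) w_k$ for all $b \in P$. Since $\be$ is outer by \ref{R.bog} and some $w_k$ is nonzero, we get $x \in \Z^2$. So $\si$ induces a continuous embedding of the compact group $\R^2/\Z^2$ into $\Out M$. The map $t \mapsto t\xi + \Z^2$ is injective, with a dense image that is not closed. This proves point 1 and the outerness of $\al$.

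2.\ We determine all sequences $(a_n,t_n)$ satisfying \eqref{eq.main}. Suppose that $\Ad a_n \circ \al_{t_n} \to \id$. By point 1, there are $k_n \in \Z^2$ with $t_n \xi - k_n \to 0$. Since $\al_{t_n} = \Ad u_{k_n} \circ \si_{t_n \xi - k_n}$, we get that $\Ad(a_n u_{k_n}) \to \id$. As $M$ is full, the first half of \eqref{eq.main} is thus equivalent to the existence of $k_n \in \Z^2$ and $z_n \in \T$ with
$$t_n \xi - k_n \to 0 \quad\text{and}\quad \|a_n - z_n u_{k_n}^*\|_2 \to 0 \; .$$
In that case,
$$\bigl\| a_n \al_s(a_n^*) - \exp(2 \pi i s \langle \xi, B k_n \rangle) \bigr\|_2 \to 0 \quad\text{for every $s \in \R$.}$$
For real numbers $r_n$, we have $\exp(i s r_n) \to 1$ for all $s$ if and only if $r_n \to 0$, as one sees by integrating against a Gaussian. So the second half of \eqref{eq.main} says that $\langle \xi, B k_n \rangle \to 0$, or equivalently that
$$t_n \, \langle \xi, B \xi \rangle \to 0 \; .$$
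If $\langle \xi, B \xi \rangle \neq 0$, it follows that $t_n \to 0$, that $k_n = 0$ for $n$ large and that $a_n$ is trivial. If $\langle \xi, B \xi \rangle = 0$, we choose $t_n \to \infty$ and $k_n \in \Z^2$ with $t_n \xi - k_n \to 0$, and then $(u_{k_n}^*,t_n)$ satisfies \eqref{eq.main}. In both cases, Theorem \ref{thm.main} gives the conclusion.
\end{proof}

\section{Actions on nonfull factors and proof of Theorem \ref{thm.counter}}

The idea is to let $\al_g$ be almost trivial on a small, almost central corner of $M$ that depends on $g$. No single $\al_g$ is then close to being inner, but the corners can be patched together into a centralizing sequence of $M \rtimes G$.

Both groups in Theorem \ref{thm.counter} have the form $G = V \rtimes \Lambda$, where $V$ is abelian and $\Lambda$ acts through a compact group $K$. We write $\Vh$ additively and denote the duality by $\langle x,v \rangle \in \T$. We fix a $K$-orbit $X \subset \Vh$ with its invariant probability measure $\mu$. We also fix a countable dense normal subgroup $D \subset K$ whose elements have open centralizers.

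\begin{itemize}
\item For the first group, $V = \Vh = \C$ and $\Lambda = K = \T$. We let $X$ be the unit circle and $D$ the group of roots of unity. We equip $\Vh$ with the Gaussian probability measure.
\item For the second group, put $V_p = (\Z/p\Z)^4$, with its symplectic form $\om_p$, and $K_p = \Sp(4,\Z/p\Z)$. Then $V = \bigoplus_p V_p$, $K = \prod_p K_p$ and $\Lambda = \Sp(4,\Z)$. Using the forms $\om_p$, we identify $\Vh = \prod_p V_p$, equipped with the Haar probability measure. We let $X = \prod_p (V_p \setminus \{0\})$ and $D = \bigoplus_p K_p$.
\end{itemize}

\begin{lemma}\label{lem.data}
In both cases, the following holds.
\begin{enumerate}
\item If $v_n \in V$ and $\langle \,\cdot\,, v_n \rangle \to 1$ in $L^2(X)$, then $v_n \to 0$.
\item Every bounded sequence $f_n \in L^\infty(X)$ with $\|k \cdot f_n - f_n\|_2 \to 0$ for all $k \in \Lambda$ is trivial.
\item There are unitaries $f_n \in L^\infty(X \times \Vh)$ with integral zero that are invariant under the diagonal action of $K$, and such that $f_n(x,x+y) - f_n(x,y)$ and $f_n(dx,y) - f_n(x,y)$ tend to $0$ almost everywhere, for every $d \in D$.
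\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, the Fourier transform $\widehat{\mu}(v) = J_0(|v|)$ vanishes at infinity and equals $1$ only at $v=0$. This gives point 1. Point 2 follows from $\|f - \mu(f)\|_2 \leq \int_K \|k \cdot f - f\|_2 \, dk$ and dominated convergence.

For point 3, the maps $z \mapsto z+1$ and $z \mapsto dz$, $d \in D$, generate a countable solvable group of nonsingular transformations of $\C$. By \cite{CFW81}, its orbit equivalence relation is, up to measure zero, an increasing union of finite equivalence relations $\mathcal{R}_n$. Since the measure has no atoms, there is an $\mathcal{R}_n$-invariant function $F_n : \C \to \{-1,1\}$ with integral zero. We take $f_n(x,y) = F_n(\overline{x} y)$.

In the second case, $\widehat{\mu}(v)$ is the product of the numbers $-(p^4-1)^{-1}$ over the primes with $v_p \neq 0$. So $|\widehat{\mu}(v)| \leq 1/15$ for $v \neq 0$, which gives point 1. The group $\Lambda$ has dense image in $K$, so that it acts ergodically on $X$. Point 2 then follows from property (T). For point 3, we index the sequence by the primes and take
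$$f_p(x,y) = \exp\bigl(2 \pi i \, \om_p(x_p,y_p)/p\bigr) \; .$$
This function is $K$-invariant and has integral zero. It is invariant under $y \mapsto x+y$ because $\om_p$ is alternating, and under $x \mapsto dx$ as soon as $d_p = 1$.
\end{proof}

Put $\Gamma = D * \Z$ and denote by $s$ the generator of $\Z$. Let $\Gamma$ act on $X$, with $D$ acting as a subgroup of $K$ and with $s$ acting trivially. By \ref{R.bog}, we can fix an outer action $\Lambda \actson^\be P$ on a full II$_1$ factor with closed image in $\Out P$. Define
$$M = (L^\infty(X) \rtimes \Gamma) \ovt P = A \rtimes \Gamma \quad\text{where}\quad A = L^\infty(X) \ovt P \; .$$
For every unitary $c \in L^\infty(X)$, there is a unique $1$-cocycle $\Gamma \to \cU(L^\infty(X))$ that is trivial on $D$ and sends $s$ to $c$. It defines an automorphism $\vartheta_c$ of $M$ that fixes $A \rtimes D$ pointwise and satisfies $\vartheta_c(u_s) = c u_s$.

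For $v \in V$, we put $\al_v = \vartheta_{\langle \,\cdot\,,v\rangle}$. For $k \in \Lambda$, we let $\al_k$ act by translation on $L^\infty(X)$, by $\be_k$ on $P$, and by $\al_k(u_d) = u_{kdk^{-1}}$ and $\al_k(u_s) = u_s$. Then $\al_k \al_v \al_k^{-1} = \al_{kv}$, so that we have defined an action $G \actson^\al M$.

\begin{proof}[{Proof of Theorem \ref{thm.counter}}]
We use Choda's argument \cite{Cho81}. The free product $\Gamma$ is not inner amenable: there are a finite set $F \subset \Gamma$ and $C > 0$ such that the conjugation representation satisfies $\|\zeta\| \leq C \sum_{\gamma \in F} \|\Ad \gamma (\zeta) - \zeta\|$ for all $\zeta \in \ell^2(\Gamma \setminus \{e\})$. For $a = \sum_\gamma a_\gamma u_\gamma$ in $A \rtimes \Gamma$, define $\zeta_a \in \ell^2(\Gamma \setminus \{e\})$ by $\zeta_a(\gamma) = \|a_\gamma\|_2$. Then $\|\zeta_a - \zeta_b\| \leq \|a-b\|_2$. When $b = u_\gamma \, a \, \vartheta_c(u_\gamma)^*$, we have $\zeta_b = \Ad \gamma(\zeta_a)$. Therefore,
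\begin{equation}\label{eq.choda}
\|a - E_A(a)\|_2 \leq C \sum_{\gamma \in F} \|u_\gamma \, a - a \, \vartheta_c(u_\gamma)\|_2 \quad\text{for all $a \in M$ and $c \in \cU(L^\infty(X))$.}
\end{equation}

{\bf Step A.} The algebra $M$ is a II$_1$ factor and all asymptotically $G$-invariant centralizing sequences in $M$ are trivial.

Let $x_n \in M$ be centralizing. By \eqref{eq.choda} with $c=1$, the $\|\cdot\|_2$-distance from $x_n$ to $A$ tends to $0$. Since the full factor $P$ has spectral gap \cite[Theorem 2.1]{Con75}, so does the distance from $x_n$ to $L^\infty(X) \rtimes \Gamma$. Hence, $\|x_n - E_{L^\infty(X)}(x_n)\|_2 \to 0$. In particular, the center of $M$ is contained in $L^\infty(X)^D = \C 1$. If $x_n$ is asymptotically $\Lambda$-invariant, it is trivial by Lemma \ref{lem.data}.2.

\smallskip
{\bf Step B.} The homomorphism $G \to \Aut M / \overline{\Inn M}$ is injective with closed image.

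It suffices to show that $\Ad a_n \circ \al_{v_n} \circ \al_{k_n} \to \id$ implies $v_n \to 0$ and $k_n \to e$. Indeed, the homomorphism is then a homeomorphism onto its image, which is locally compact and thus closed.

For $b \in P$, we have $\|\be_{k_n}(b) a_n^* - a_n^* b\|_2 \to 0$. By \ref{R.jones}, $\pi(\be_{k_n}) \to \id$ in $\Out P$, so that $k_n \to e$. Therefore, $\Ad a_n \circ \vartheta_{c_n} \to \id$, where $c_n = \langle \,\cdot\,, v_n \rangle$. By \eqref{eq.choda}, $\|a_n - E_A(a_n)\|_2 \to 0$. Since $u_s$ commutes with $A$, it follows that $\|a_n u_s a_n^* - u_s\|_2 \to 0$. We also have that $\|a_n c_n u_s a_n^* - u_s\|_2 \to 0$. Thus $\|c_n - 1\|_2 \to 0$, and $v_n \to 0$ by Lemma \ref{lem.data}.1.

\smallskip
{\bf Step C.} The crossed product $M \rtimes G$ is not full.

Denote by $w_v$, $v \in V$, the canonical unitaries in $M \rtimes V$. Since $V$ acts trivially on $A$, we identify $A \rtimes V = L^\infty(X \times \Vh) \ovt P$, with $w_v$ corresponding to the function $(x,y) \mapsto \langle y,v \rangle$. The unitaries $u_d$ commute with $w_v$, while $u_s^* w_v u_s = \langle \,\cdot\,, v \rangle w_v$. So for all $f \in L^\infty(X \times \Vh)$,
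$$(u_d^* f u_d)(x,y) = f(dx,y) \quad\text{and}\quad (u_s^* f u_s)(x,y) = f(x,x+y) \; .$$
The expectation $E_A$ is $V$-equivariant. It thus extends to a faithful normal conditional expectation of $M \rtimes V$ onto $A \rtimes V$ that vanishes on $u_\gamma$ for $\gamma \neq e$. It follows that
$$M \rtimes V = \bigl(L^\infty(X \times \Vh) \ovt P\bigr) \rtimes \Gamma \; .$$
The unitaries $f_n$ of Lemma \ref{lem.data}.3 lie in the center of $L^\infty(X \times \Vh) \ovt P$ and are asymptotically $\Gamma$-invariant. By Lemma \ref{lem.monomial} with $g_n = e$, they form a centralizing sequence in $M \rtimes V$.

Finally, $M \rtimes G = (M \rtimes V) \rtimes \Lambda$, where $\Lambda$ acts diagonally on $L^\infty(X \times \Vh)$ and thus fixes every $f_n$. Again by Lemma \ref{lem.monomial}, the sequence $f_n$ is centralizing in $M \rtimes G$. It is nontrivial, because it consists of unitaries with integral zero.
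\end{proof}

\section{Comments and questions}

\begin{remark}\label{rem.bimodule}
For $\Theta \in \Aut M$, let $\cH(\Theta)$ be the bimodule $L^2(M)$ with $a \cdot \eta \cdot b = \Theta^{-1}(a) \eta b$. In the discussion following \cite[Question 11]{MV22}, it is asked whether a sequence of automorphisms $\Theta_n$ of a II$_1$ factor that stays away from the identity in $\Aut M / \overline{\Inn M}$ can have $L^2(M)$ weakly contained in $\bigoplus_n \cH(\Theta_n)$. Our second example shows that it can. The unitaries $f_p$ are almost $M$-central vectors in
$$L^2(M \rtimes V) \ominus L^2(M) \cong \bigoplus_{v \neq 0} \cH(\al_v) \; .$$
So \ref{R.jones} does not extend to nonfull II$_1$ factors. In the terminology of \cite{Mor24}, property P2 fails.

The weaker property P1 of \cite{Mor24} asks that every $\Theta \notin \overline{\Inn M}$ has a neighborhood on which the spectral gap is uniform. It fails for the same factor. The proof of step B shows that $\vartheta_{-1}$ is not approximately inner. For $z \in V_p \setminus \{0\}$, let $q_{p,z}$ be the indicator function of $\{x \in X \mid x_p = z\}$ and put $\Theta_{p,z} = \vartheta_{2 q_{p,z} - 1}$. As $p \to \infty$, we have $\Theta_{p,z} \to \vartheta_{-1}$ uniformly in $z$. The unit vector $(q_{p,z})_z \in \bigoplus_z \cH(\Theta_{p,z})$ is tracial. It commutes with $A$, with $u_s$ and with every $u_d$ for which $d_p = 1$. So these vectors are almost $M$-central.
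\end{remark}

\begin{remark}
Neither the fullness of $M$ nor the connectedness of $G$ can be dropped from Theorem \ref{thm.main}\ref{case.conn}. By the proof of Corollary \ref{cor.abelian}, the action of $\C \rtimes \T$ in Theorem \ref{thm.counter} satisfies \ref{st.b} but not \ref{st.a}. On the other hand, let a dense free subgroup $\F_2 \subset \operatorname{SO}(3)$, with the discrete topology, act on $L(\F_3)$ by free Bogoljubov automorphisms. Then \ref{st.b} fails with $a_n = 1$, while \ref{st.a} holds by \cite{Cho81}.
\end{remark}

\begin{remark}
In two situations, the second half of \eqref{eq.main} follows from the first, so that Jones' condition is the exact criterion.

The first is the modular flow of a faithful normal state $\vphi$. If $\Ad a_n \circ \si^\vphi_{t_n} \to \id$, then $\|a_n \vphi a_n^* - \vphi\| \to 0$, so that the Connes cocycles $a_n \si_t^\vphi(a_n^*)$ tend to $1$. Theorem \ref{thm.main} thus contains the characterization of full continuous cores in \cite{Mar16}.

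The second is case \ref{case.conn} with $G$ equal to its commutator subgroup. Suppose that $\Theta_n = \Ad a_n \circ \al_{g_n} \to \id$ and put $c_n(h) = a_n \al_h(a_n^*)$. By Lemma \ref{lem.group},
$$\Ad c_n(h) = \Theta_n \circ \al_{g_n^{-1} h g_n} \circ \Theta_n^{-1} \circ \al_h^{-1} \to \id \; .$$
So $c_n(h) - \chi_n(h) 1 \to 0$ $*$-strongly for some $\chi_n(h) \in \T$. By the cocycle identity, $\chi_n(hk) - \chi_n(h) \chi_n(k) \to 0$. Hence $\chi_n(h) \to 1$ for every product of commutators $h$. For such groups, $M \rtimes G$ is therefore full if and only if $G$ has closed image in $\Out M$.
\end{remark}

The first group in Theorem \ref{thm.counter} is metabelian but not nilpotent, and the second is not finitely generated. This leaves the following cases undecided.

\begin{question}
Does \ref{Q1} have a positive answer for connected nilpotent groups? Does it have a positive answer for finitely generated groups?
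\end{question}

\begin{thebibliography}{HMV16}\setlength{\itemsep}{0pt}

\bibitem[BMO19]{BMO19} J. Bannon, A. Marrakchi and N. Ozawa, Full factors and co-amenable inclusions. {\it Comm. Math. Phys.} {\bf 378} (2020), 1107--1121.

\bibitem[Cho81]{Cho81} M. Choda, Inner amenability and fullness. {\it Proc. Amer. Math. Soc.} {\bf 86} (1982), 663--666.

\bibitem[Con74]{Con74} A. Connes, Almost periodic states and factors of type III$_1$. {\it J. Funct. Anal.} {\bf 16} (1974), 415--445.

\bibitem[Con75]{Con75} A. Connes, Classification of injective factors. {\it Ann. of Math.} {\bf 104} (1976), 73--115.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman and B. Weiss, An amenable equivalence relation is generated by a single transformation. {\it Ergodic Theory Dynam. Systems} {\bf 1} (1981), 431--450.

\bibitem[HMV16]{HMV16} C. Houdayer, A. Marrakchi and P. Verraedt, Fullness and Connes' $\tau$ invariant of type III tensor product factors. arXiv:1611.07914.

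\bibitem[Jon81]{Jon81} V.F.R. Jones, Central sequences in crossed products of full factors. {\it Duke Math. J.} {\bf 49} (1982), 29--33.

\bibitem[Mar16]{Mar16} A. Marrakchi, Spectral gap characterization of full type III factors. arXiv:1605.09613.

\bibitem[Mar18]{Mar18} A. Marrakchi, Fullness of crossed products of factors by discrete groups. arXiv:1811.08274.

\bibitem[Mar25]{Mar25} A. Marrakchi, Almost almost periodic type III$_1$ factors and their 3-cohomology obstructions. arXiv:2502.01516.

\bibitem[MV22]{MV22} A. Marrakchi and S. Vaes, Spectral gap and strict outerness for actions of locally compact groups on full factors. arXiv:2201.01055.

\bibitem[MZ55]{MZ55} D. Montgomery and L. Zippin, {\it Topological transformation groups.} Interscience, New York, 1955.

\bibitem[Mor24]{Mor24} B. Morando, Strictly outer actions of locally compact groups: beyond the full factor case. arXiv:2407.11738.

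\end{thebibliography}

\end{document}
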